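# The Givental action as a residue: a short proof of the Dotsenko–Shadrin–Vallette theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko, Shadrin and Vallette proved that the infinitesimal Givental action on a hypercommutative algebra is a gauge symmetry in the $L_\infty$-algebra that controls homotopy Batalin–Vilkovisky algebras. They showed, by two separate computations with trees, that both sides satisfy the same weighted recursion. We give a direct proof. Givental's formula is the residue of a Laurent series $X$, and the pre-Lie identity shows that $X$ is a cocycle. It follows that the regular part of $X$ solves the homotopy transfer equation.

## 1. Introduction

Let $A$ be a graded vector space, of any dimension, over a field $\mathbb K$ of characteristic zero. Algebra structures on $A$ over the minimal model of the Batalin–Vilkovisky operad [DCV] are the Maurer–Cartan elements of an $L_\infty$-algebra
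$$
\mathfrak l_{\rm BV}=\mathfrak g_\Delta\oplus\mathfrak g_{\rm HyperCom},\qquad \mathfrak g_\Delta=z\operatorname{End}(A)[[z]],\qquad |z|=-2 .
$$
The main theorem of [DSV] and its integrated form are as follows. The notation is recalled in §2 and §4.

**Theorem 1.** *Let $\alpha\in\mathfrak g_{\rm HyperCom}$ encode a hypercommutative algebra structure on $A$, and let $r=\sum_{k\ge1}r_kz^k\in\mathfrak g_\Delta$ have degree $0$. Then the infinitesimal Givental action of $r$ on $\alpha$ equals its gauge action:*
$$
\widehat r.\alpha=\ell_1^\alpha(r):=\sum_{n\ge0}\frac1{n!}\,\ell_{n+1}(\alpha,\dots,\alpha,r).
$$

**Theorem 2.** *Let $R\in1+z\operatorname{End}(A)[[z]]$ have degree $0$, that is, let $R$ be a trivialisation of the trivial circle action. Then the pullback $\widetilde G^*(\alpha,R-1)$ along the Givental morphism equals the result $R.\alpha$ of the Givental group action.*

### Previous work

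The relation between the Givental group and trivialisations of the circle action was announced by Kontsevich. Khoroshkin, Markarian and Shadrin [KMS] proved a version of it for an explicit homotopy quotient of the BV operad. Theorems 1 and 2, which concern the minimal model, are due to [DSV].

The proof of Theorem 1 in [DSV] has four parts:

1. The gauge action is shown to preserve strict hypercommutative algebras.
2. Both actions are extended to $r_0z^0$, to start an induction on $k$.
3. The Givental action of $r_kz^k$ is shown to satisfy a recursion with weights $\binom{|I|}2/\binom n2$. This is the longest part. It splits the terms of Givental's formula, averages the topological recursion relations in different ways, and regroups the resulting trees.
4. The same recursion is derived for the gauge action from the explicit contracting homotopy of [DCV].

This is the simplest proof I know of in the literature. The noncommutative analogue in [DSV2] follows the same plan. The later papers [DST] and [DHSS] give algebraic and combinatorial descriptions of Givental symmetries and compute further homotopy quotients. To my knowledge, they do not give a new proof of Theorem 1.

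### What is new

The proof in §3 needs none of these four parts. We write down a Laurent series $X$ whose residue is Givental's formula, and prove that
$$
\partial X+[\alpha,X]=0 .
$$
Theorem 1 is read off from this equation. The argument also gives two additional results.

* The regular part $X_+$ of $X$ is an explicit gauge parameter in the *strict* dg Lie algebra $\mathfrak g_{\rm BV}$ of the Koszul resolution: $\widehat r.\alpha=\partial X_++[\alpha,X_+]$.
* Theorem 1 holds for every equivariant contracting homotopy in place of the one in [DCV].

The ingredients have classical sources. The series $J$ and $S$ below are operadic forms of Dubrovin's deformed flat coordinates and Givental's $S$-operator [Du, Gi]. The two identities they satisfy are the quantum differential equation and the unitarity of $S$. Conjugating and then taking the regular part is the dressing method of integrable systems. The use of the pre-Lie product in operadic gauge computations is developed in [DSV3]. The new point is that the quantum differential equation can be written as $\partial J=J\star\alpha$ in $\mathfrak g_{\rm BV}$ with $z$ inverted, and that this implies the theorem.

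Beyond the constructions needed to state it, the proof of Theorem 1 uses only the standard expression of a $\psi$-class by boundary divisors. From [DSV] we take only definitions.

## 2. The two sides of the equation

We index operadic inputs by nonempty finite sets $N$, and all families of operations are natural in bijections. For $\varnothing\ne I\subseteq N$, put $N/I=(N\setminus I)\sqcup\{*\}$. We write $f\circ_Ig$ for the insertion of an operation $g$ with inputs $I$ into the input $*$ of an operation $f$ with inputs $N/I$. Sums over subsets run over nonempty subsets.

### 2.1. The Givental side

For $|N|\ge2$, let $\overline{\mathcal M}_N$ be the moduli space of stable rational curves with points marked by $N\sqcup\{0\}$. Its boundary divisors are
$$
D_I\cong\overline{\mathcal M}_{N/I}\times\overline{\mathcal M}_I,\qquad 2\le|I|<|N|.
$$
A hypercommutative algebra, or genus $0$ cohomological field theory, is a family of classes $\Omega_N\in H^\bullet(\overline{\mathcal M}_N)\otimes\operatorname{End}_A(N)$ of total degree $0$ such that $\Omega_N|_{D_I}=\Omega_{N/I}\circ_I\Omega_I$. Put
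$$
\langle\omega\rangle_N=\int_{\overline{\mathcal M}_N}\omega\,\Omega_N\in\operatorname{End}_A(N),\qquad \nu_N=\langle1\rangle_N ,
$$
with the convention that $\langle\omega\rangle_N=0$ when $|N|=1$. All these operations have even degree.

The fundamental classes generate the hypercommutative operad. So a hypercommutative algebra, or a first-order deformation of one, is specified by the operations $\nu_N$. The infinitesimal Givental action ([Lee], [KMS, §6], [DSV, §1.3]) is the deformation
$$
\begin{aligned}
(\widehat r.\nu)_N=\sum_{k\ge1}\Big(&(-1)^{k+1}\,r_k\circ\langle\psi_0^k\rangle_N+\sum_{m\in N}\langle\psi_m^k\rangle_N\circ_mr_k\\
&+\sum_{I\subseteq N}\ \sum_{i+j=k-1}(-1)^{i+1}\langle\psi_*^j\rangle_{N/I}\circ_I\big(r_k\circ\langle\psi_0^i\rangle_I\big)\Big).
\end{aligned}\tag{1}
$$

For three distinct marked points, the $\psi$-class at the first is the sum of the boundary divisors separating it from the other two [Ma, §VI.3]. Thus, for distinct $i,j\in N$, we have $\psi_0=\sum_{I\ni i,j}D_I$ and $\psi_i=\sum_{I\ni i,\,I\not\ni j}D_I$. Adding these gives $\psi_0+\psi_i=\sum_{I\ni i}D_I$. On $D_I$, each $\psi$-class restricts to the $\psi$-class at the same point. Hence, for any power series $f$ and $g$,
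$$
\langle\psi_0f(\psi_0)\rangle_N=\sum_{I\ni i,j}\langle f(\psi_0)\rangle_{N/I}\circ_I\nu_I,\tag{2}
$$
$$
\langle(\psi_0+\psi_i)f(\psi_0)g(\psi_i)\rangle_N=\sum_{I\ni i}\langle f(\psi_0)\rangle_{N/I}\circ_I\langle g(\psi_i)\rangle_I .\tag{3}
$$
By our convention, the terms with $|I|=1$ or $I=N$ vanish.

### 2.2. The gauge side

We recall the constructions of [GTV] and [DCV] in linearly dual form.

**The convolution algebra.** Let $\mathcal C$ be the Koszul dual cooperad of the Gerstenhaber operad. It has symmetric binary cogenerators $\mu$ and $\beta$ of degrees $1$ and $2$, and a square-zero coderivation $d_\psi$ sending $\mu$ to $\beta$.

The Gerstenhaber operad is Koszul self-dual [LV, §13.3]. So the operad $\mathcal Q=\mathcal C^*$ is generated by a commutative associative product $c=\beta^*$ of degree $-2$ and an odd Lie bracket $b=\mu^*$ of degree $-1$, related by the Leibniz rule. The transpose of $d_\psi$ is the derivation $d$ with $dc=b$ and $db=0$. In $\mathcal Q(N)$, put
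$$
c_N=\prod_{l\in N}x_l,\qquad b_N^{ij}=b(x_i,x_j)\prod_{l\ne i,j}x_l .
$$
The Leibniz rule and associativity give
$$
dc_N=\sum_{\{i,j\}\subseteq N}b_N^{ij},\qquad c_{N/I}\circ_Ic_I=c_N,\qquad c_{N/I}\circ_Ib_I^{ij}=b_N^{ij}.\tag{4}
$$

Let $\mathfrak g=\prod_{n\ge1}\mathfrak g(n)$, where
$$
\mathfrak g(n)=\operatorname{Hom}_{\mathbb S_n}(\mathcal C(n),\operatorname{End}_A(n))=(\operatorname{End}_A(n)\otimes\mathcal Q(n))^{\mathbb S_n}.
$$
It carries the pre-Lie product $(f\star g)_N=\sum_{I\subseteq N}f_{N/I}\circ_Ig_I$, with graded commutator $[\ ,\ ]$, and $d$ is a derivation of $\star$. The pre-Lie identity reads
$$
(f\star u)\star v-(-1)^{|u||v|}(f\star v)\star u=f\star[u,v].\tag{5}
$$
If $f$ has arity one, then $df=0$ and $f\star(u\star v)=(f\star u)\star v$.

We identify a family of symmetric operations $f_N\in\operatorname{End}_A(N)$ with the element $(f_N\otimes c_N)_N$ of $\mathfrak g$, and call such elements *vector fields*. For example, $\nu$ and $\widehat r.\nu$ are vector fields.

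The Koszul dual of the BV operad is the dg cooperad $(\mathcal C[\delta],\delta^{-1}d_\psi)$ [GTV]. Let $z$ be dual to $\delta$. The convolution dg Lie algebra $\mathfrak g_{\rm BV}$ consists of the series in $\mathfrak g[[z]]$ with no constant term in arity one. Since $df=(-1)^{|f|}f\circ d_\psi$, its usual differential is
$$
\partial=-z\,d .
$$

**The contraction.** In [DCV, §2], an equivariant map $H$ on $\mathcal C$ is constructed that turns one $\beta$ into $\mu$ and satisfies $Hd_\psi+d_\psi H=\mathrm{id}$ in arities at least $2$. We will not need its formula. Its transpose $\eta f=-(-1)^{|f|}f\circ H$ satisfies $d\eta+\eta d=\mathrm{id}$ in arities at least $2$. It lowers the number of brackets $b$ by one, so it kills vector fields. Therefore
$$
\eta\,df=f-(\text{arity-one part of }f)\qquad\text{for every vector field }f.\tag{6}
$$

For $f=\sum_{m\ge0}f^{(m)}z^m\in\mathfrak g_{\rm BV}$, put
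$$
hf=\sum_{m\ge1}\eta f^{(m)}z^{m-1},\qquad pf=(\text{arity-one part of }f)+d\eta f^{(0)} .
$$
Then $p-\mathrm{id}=\partial h+h\partial$. These maps are the transpose of the deformation retraction of the reduced part of $\mathcal C[\delta]$ onto
$$
\mathcal H=\delta\mathbb K[\delta]\oplus\operatorname{Im}Hd_\psi ,
$$
with homotopy $\delta H$. We identify $\mathfrak l_{\rm BV}=\operatorname{Hom}_{\mathbb S}(\mathcal H,\operatorname{End}_A)$ with the image of $p$, by precomposition with the projection onto $\mathcal H$. Then $\mathfrak g_{\rm HyperCom}=d\mathfrak g$.

The $n$-ary generator of the hypercommutative operad corresponds to $H(t_n)\in\mathcal H$, where $t_n$ is the sum of all binary trees with $n$ leaves and all vertices labelled $\beta$. For an even vector field $f$, the map $df$ is supported on trees with exactly one $\mu$, and
$$
(df)(Ht_n)=f(d_\psi Ht_n)=f(t_n)=f_n .
$$
So the elements of $\mathfrak g_{\rm HyperCom}$ that encode our algebra and its Givental deformation are
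$$
\alpha=d\nu,\qquad \widehat r.\alpha=d(\widehat r.\nu).\tag{7}
$$

**The brackets.** The $\ell_n$ are the convolution brackets of the homotopy cooperad structure transferred to $\mathcal H$ in [DCV, Theorem 3.3]. That structure is the sum over all ways of carrying out the following procedure. Split an element in two by the partial decomposition map. On each piece, either stop and project to $\mathcal H$, or apply the homotopy and split again.

By the definition of convolution, $\sum_n\ell_n(x,\dots,x)/n!$ is obtained by evaluating $x$ on all the final pieces and composing in $\operatorname{End}_A$. Under this evaluation, splitting becomes $\star$, the homotopy becomes $h$, and restriction to $\mathcal H$ becomes $p$. Thus, for $x$ of degree $-1$,
$$
\sum_n\frac1{n!}\ell_n(x,\dots,x)=p(\Phi\star\Phi),\qquad\text{where}\quad\Phi=x+h(\Phi\star\Phi)
$$
is solved by iteration. Since $\Phi\star\Phi=\frac12[\Phi,\Phi]$, this is also the usual formula for the $L_\infty$-structure transferred from $\mathfrak g_{\rm BV}$.

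Take $x=\alpha+\epsilon r$, where $\epsilon$ is a parameter of degree $-1$ with $\epsilon^2=0$. The $\epsilon$-linear term on the left is $-\epsilon\,\ell_1^\alpha(r)$. Since $\alpha$ does not involve $z$, we have $h(\alpha\star\alpha)=0$. So $\Phi=\alpha+\epsilon Y$ for some $Y$, and $\Phi\star\Phi=\alpha\star\alpha-\epsilon[\alpha,Y]$. As $h$ is odd, we obtain
$$
\ell_1^\alpha(r)=p[\alpha,Y],\qquad\text{where}\quad Y=r+h[\alpha,Y].\tag{8}
$$
The equation for $Y$ has exactly one solution, because $[\alpha,-]$ raises arity. (Iterating it gives the sum of left combs in [DSV, §3], with the same signs.)

## 3. Proof of Theorem 1

We work in $\prod_n\mathfrak g(n)((z))$, to which $\star$ and $\partial$ extend. Let $\mathbf 1_N$ be $\mathrm{id}_A$ if $|N|=1$, and $0$ otherwise. For $i\in N$, define
$$
J_N=\mathbf 1_N-\Big\langle\frac1{z+\psi_0}\Big\rangle_N,\qquad
S_{N,i}=\mathbf 1_N+\Big\langle\frac1{z-\psi_i}\Big\rangle_N,
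$$
$$
X_N=\sum_{I\subseteq N}S_{N/I,*}\circ_I\big(r\circ J_I\big).
$$
The fractions are expanded in powers of $\psi/z$. These expansions are finite because the $\psi$-classes are nilpotent. So $J$ and $X=\sum_mX^{(m)}z^m$ are well-defined vector fields of degree $0$. Their arity-one parts are $\mathrm{id}_A$ and $r$.

**Lemma 3.** *We have*
$$
\text{(a)}\ \ X^{(-1)}=\widehat r.\nu,\qquad\text{(b)}\ \ \partial J=J\star\alpha,\qquad\text{(c)}\ \ J\star X=r\star J .
$$

*Proof.* (a) Substitute
$$
-\frac1{z+\psi_0}=\sum_{i\ge0}(-1)^{i+1}\psi_0^iz^{-i-1},\qquad\frac1{z-\psi_*}=\sum_{j\ge0}\psi_*^jz^{-j-1}
$$
into $X_N$. The term containing both summands $\mathbf 1$ has no residue. The residues of the other three terms are the three terms of (1).

(b) Both sides vanish in arity one. In higher arity, by (4) and (7), it suffices to show that $-zJ_N=\sum_{I\ni i,j}J_{N/I}\circ_I\nu_I$ for all $i\ne j$, since these are the coefficients of $b_N^{ij}$ on the two sides. By (2),
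$$
\sum_{I\ni i,j}J_{N/I}\circ_I\nu_I=\Big\langle1-\frac{\psi_0}{z+\psi_0}\Big\rangle_N=-zJ_N .
$$

(c) By (3), for every $i\in N$,
$$
\sum_{I\ni i}J_{N/I}\circ_IS_{I,i}
=\mathbf 1_N+\Big\langle\frac1{z-\psi_i}-\frac1{z+\psi_0}-\frac{\psi_0+\psi_i}{(z+\psi_0)(z-\psi_i)}\Big\rangle_N=\mathbf 1_N .
$$
Now fix $I\subseteq N$. As $K$ runs over the sets with $I\subseteq K\subseteq N$, the set $K/I$ runs over the subsets of $N/I$ containing $*$. So associativity of composition and the last identity, applied to the pair $(N/I,*)$, give
$$
(J\star X)_N=\sum_I\Big(\sum_{K\supseteq I}J_{N/K}\circ_{K/I}S_{K/I,*}\Big)\circ_I(r\circ J_I)
=\sum_I\mathbf 1_{N/I}\circ_I(r\circ J_I)=r\circ J_N .\qquad\square
$$

**Lemma 4.** *We have $\partial X+[\alpha,X]=0$. Equivalently, $[\alpha,X^{(m)}]=dX^{(m-1)}$ for all $m\in\mathbb Z$.*

*Proof.* Apply $\partial$ to (c). Using (b), the fact that $r$ has arity one, and (c) again, we get
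$$
(J\star\alpha)\star X+J\star\partial X=r\star(J\star\alpha)=(r\star J)\star\alpha=(J\star X)\star\alpha .
$$
By (5), this says that $J\star(\partial X+[\alpha,X])=0$. The map $W\mapsto J\star W$ is injective: since $J$ is the identity in arity one, $J\star W$ and $W$ have the same nonzero component of lowest arity. $\square$

*Proof of Theorem 1.* Let $X_+=\sum_{m\ge0}X^{(m)}z^m\in\mathfrak g_{\rm BV}$. By Lemma 4,
$$
[\alpha,X_+]=dX^{(-1)}+z\,dX_+ .\tag{9}
$$
Applying $h$ to (9) and using (6), we get
$$
h[\alpha,X_+]=\eta\,dX_+=X_+-r .
$$
So $X_+$ is the solution $Y$ in (8). Applying $p$ to (9), and using (6), Lemma 3(a) and (7), we conclude that
$$
\ell_1^\alpha(r)=p[\alpha,X_+]=d\eta\,dX^{(-1)}=dX^{(-1)}=\widehat r.\alpha .\qquad\blacksquare
$$

## 4. Proof of Theorem 2

As in [DSV], Theorem 2 follows by integration. We give the details in order to fix the conventions.

**The group action.** We use the usual left action of the Givental group, as in [ABLR, §4]. The theory $R.\Omega$ is a finite sum over stable rooted trees. One places $\Omega$ at the vertices, $R^{-1}(\psi)$ at the inputs, $R(-\psi)$ at the root, and
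$$
\frac{1-R^{-1}(\psi')R(-\psi'')}{\psi'+\psi''}
$$
on each internal edge, with $\psi'$ on the side of the root. For $R=e^{-tr}$, the derivative of this sum at $t=0$ is (1).

**The Givental morphism.** The operad $\mathrm{tBV}_\infty$ of [DSV, §4] is obtained from the minimal model $\mathrm{sBV}_\infty$ by freely adjoining unary generators that encode a trivialisation $R$ of the circle action. Let $\mathfrak l_{\rm tBV}$ be its convolution $L_\infty$-algebra, and put $\lambda=-\log R\in\mathfrak g_\Delta$. By the definition of $\widetilde G$, one obtains $\widetilde G^*(\alpha,R-1)$ as follows. Start at the point of $\mathfrak l_{\rm tBV}$ given by $\alpha$, the zero circle action and $R$. Follow the gauge flow of $\lambda$ for unit time, and take the $\mathfrak g_{\rm HyperCom}$-component.

*Proof of Theorem 2.* The operad $\mathrm{sBV}_\infty$ is a dg suboperad of $\mathrm{tBV}_\infty$ generated by some of its generators. So forgetting the trivialisation is a strict morphism $\mathfrak l_{\rm tBV}\to\mathfrak l_{\rm BV}$, and we may compute the flow in $\mathfrak l_{\rm BV}$:
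$$
\gamma'(t)=\ell_1^{\gamma(t)}(\lambda),\qquad\gamma(0)=\alpha .
$$
This equation determines the Taylor coefficients of $\gamma$ successively, so it has only one formal solution.

The curve $\gamma(t)=e^{-t\lambda}.\alpha$ consists of hypercommutative algebras and is polynomial in $t$ in each arity. It satisfies $\gamma'(t)=\widehat\lambda.\gamma(t)$, which equals $\ell_1^{\gamma(t)}(\lambda)$ by Theorem 1. It is therefore that solution, and $\gamma(1)=R.\alpha$. $\blacksquare$

## 5. Complements

**The strict gauge formula.** Since $\partial=-zd$, equation (9) says that
$$
\widehat r.\alpha=\partial X_++[\alpha,X_+]\quad\text{in }\mathfrak g_{\rm BV}.
$$
This identity involves neither a homotopy nor higher brackets.

**Independence of choices.** The only property of $H$ used in §3 is (6). It holds for every equivariant contracting homotopy of the complexes $(\mathcal C(n),d_\psi)$, $n\ge2$. Indeed, the transpose of such a homotopy lowers degree, and $c_N$ lies in the lowest degree of $\mathcal Q(N)$. So Theorem 1 holds for the $L_\infty$-structure transferred along any such homotopy. The proof also applies unchanged with any graded operad in place of $\operatorname{End}_A$.

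**Chain complexes.** Suppose that $A$ is a dg hypercommutative algebra with differential $d_A$. The brackets $\ell_n$ for $n\ge2$ do not involve $d_A$, and $\ell_1(r)=[d_A,r]$. Hence $\ell_1^\alpha(r)=[d_A,r]+\widehat r.\alpha$, which is the dg version stated in [DSV].

**The recursion of [DSV].** This is a check on the signs and is not needed above. By symmetry, (4) and (6) give $\eta(b_N^{ij})=c_N/\binom{|N|}2$. Apply $\eta$ to Lemma 4, using $d\nu\star X=d(\nu\star X)-\nu\star dX$. For $|N|\ge2$, with $w_I=\binom{|I|}2/\binom{|N|}2$, this gives
$$
X_N^{(m-1)}=\sum_{I\subseteq N}\Big((1-w_I)\,\nu_{N/I}\circ_IX_I^{(m)}-w_I\,X_{N/I}^{(m)}\circ_I\nu_I\Big).
$$
After inserting the alternating sign with which [DSV] normalise the terms, this is the recursion that they prove for each side separately.

**Geometric meaning.** View $J$ as a formal change of coordinates on $A$. Lemma 3(b) says that $J$ gives flat coordinates for the Dubrovin connection. Lemma 3(c) says that $X$ is the pullback along $J$ of the linear vector field $r$. Lemma 4 then expresses the fact that a vector field which is linear in flat coordinates preserves the connection.
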